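# The first moment of the $C$-parameter at leading $N_F$: exact results at NNLO and beyond

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the terms with the highest power of the number of flavours $N_F$ in the first moment of the $C$-parameter in electron-positron annihilation, analytically and to all orders in the strong coupling. The dependence of the observable on the momenta of the secondary quarks is kept exactly. The $N_F^2$ coefficient at next-to-next-to-leading order (NNLO), previously known from Monte Carlo integration with an infrared cut-off, is obtained in terms of zeta values. It equals $1136.787$ for five flavours, against the published $1123.5\pm0.5$ (stat.). We also give the $N_F^3$ coefficient at order $\alpha_s^4$ and the complete set of renormalon poles. The other colour factors and moments are not computed.

## 1. Introduction

Moments of event shapes reduce the geometry of hadronic final states in $e^+e^-$ annihilation to a few numbers, each of which has a simple power series in $\alpha_s$. They are therefore well suited to determining the strong coupling and to separating perturbative from power-suppressed effects. For massless particles with total momentum $q$, the $C$-parameter [1] and its first moment are
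$$
C=3-3\sum_{i<j}\frac{(p_i\cdot p_j)^2}{(p_i\cdot q)(p_j\cdot q)},\qquad 
\langle C\rangle=\frac1{\sigma_{\rm had}}\int_0^1 C\,\frac{d\sigma}{dC}\,dC .\tag{1.1}
$$

Gehrmann-De Ridder, Gehrmann, Glover and Heinrich [2] computed the NNLO corrections to the first five moments of six event shapes. The calculation was repeated by Weinzierl [3] and, for thrust and the $C$-parameter, by Kardos, Somogyi and Verbytskyi [4]. All three calculations are numerical. The first moment is the hardest, since it receives contributions from deep inside the two-jet region, where technical cut-offs act. For the NNLO coefficient of $\langle C\rangle$, the three results are $3212\pm89$, $4200\pm100$ and $3525\pm3$.

Exact coefficients are available at the first two orders. The leading order (LO) was given in Ref. [5]. The next-to-leading order (NLO) was obtained in Ref. [4] from the analytic energy-energy correlation [6]. The order $\alpha_s^4$ coefficient has so far been fitted to data [4]. Recent progress includes higher-order resummation of the $C$-parameter distribution [7] and the four-jet rate at order $\alpha_s^4$ [8]. To our knowledge, no colour factor of $\langle C\rangle$ has been given exactly at NNLO or computed at order $\alpha_s^4$.

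The terms with the highest power of $N_F$ come from chains of quark loops in a gluon propagator and can be summed by a dispersion relation [9]. For event shapes, the decay of the virtual gluon has to be resolved [10, 11]. The study of the $C$-parameter distribution in Ref. [12] treats this decay inclusively. Bubble chains have also been used to study renormalons in the energy-energy correlation [13].

The work closest to ours is that of Dasgupta, Magnea and Smye [14], extended to gluon pairs in Ref. [15]. They formulated the resolved calculation for $\langle C\rangle$ and found that its characteristic function can be expressed in di- and trilogarithms. They gave the first two terms of its expansion in the gluon mass, which fix the $1/Q$ correction. The perturbative coefficients require the function over its whole range.

In this paper we obtain the exact Mellin transform of this function, and with it the leading-$N_F$ coefficient at every order. Section 2 sets up the calculation, using the decomposition of the observable introduced in Ref. [14]. The integrals are evaluated in Section 3. Section 4 gives the coefficients and compares them with earlier results.

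## 2. Theoretical framework

We take massless quarks and the $\overline{\rm MS}$ coupling at $\mu^2=Q^2=q^2$, and set $Q=1$. The terms with the highest power of $N_F$ at each order are
$$
\langle C\rangle\big|_{\text{leading }N_F}=C_F\sum_{n\ge0}\left(\frac{\alpha_s}{2\pi}\right)^{n+1}\beta_F^n\,c_n,\qquad \beta_F=-\tfrac23T_RN_F .\tag{2.1}
$$
Normalising to the Born cross section instead of $\sigma_{\rm had}$, as in the tables of Ref. [2], does not change these terms.

They arise from $\gamma^*\to q(p_1)\bar q(p_2)g^*(k)$ with $n$ quark loops in the gluon line. For $\epsilon=k^2>0$, one loop is cut and produces a pair with momenta $p_3,p_4$. Let $F(\epsilon)$ be the four-parton integral of $C$ at fixed $\epsilon$, normalised such that $F(0)=c_0$, and define
$$
G(\nu)=\int_0^1d\epsilon\,\epsilon^{\nu-1}F(\epsilon).
$$
Each renormalised loop gives a factor $-(\alpha_s/2\pi)\beta_F[\ln(-\epsilon)-5/3]$. The sum over cuts is the standard relation [9, 11]
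$$
\begin{aligned}
\sum_n c_n\frac{u^n}{n!}&=e^{5u/3}\frac{\sin\pi u}{\pi}\left\{\frac{F(0)}u-\int_0^1\frac{d\epsilon}{\epsilon^{1+u}}\big(F(\epsilon)-F(0)\big)\right\}\\
&=-e^{5u/3}\frac{\sin\pi u}{\pi}\,G(-u).
\end{aligned}\tag{2.2}
$$
The integral is the four-parton cut with its collinear limit subtracted. The first term combines that limit with the cut through an on-shell gluon. We compute $G$ for large ${\rm Re}\,\nu$, where all integrals below converge, and then continue analytically.

**Kinematics.** With $s_{ij}=2p_i\cdot p_j$ and $x_i=2p_i\cdot q$, we use
$$
\begin{gathered}
y_i=1-x_i,\quad \sigma=y_1+y_2,\quad Y=y_1y_2,\quad E=1+\epsilon,\quad h=y_2-\epsilon,\\
v=s_{13},\quad w=v+\epsilon,\quad v'=s_{23}=x_3-w,\quad w'=v'+\epsilon .
\end{gathered}
$$
The physical region is $Y>\epsilon$ and $s_{12}=E-\sigma>0$. The light-cone components $a>b$ of $k$ obey $a+b=\sigma$ and $ab=\epsilon$. We write $\Delta=a-b$, $L=\ln(a/b)$ and $\ell=-\ln\epsilon$. An overline denotes the average over the direction of $p_3$ in the rest frame of $k$, and
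$$
[f]=\int d\epsilon\,dx_1dx_2\;\epsilon^{\nu-1}\,\overline f=\int_{0<b<a<1}da\,db\;\Delta\,\epsilon^{\nu-1}\int_b^a dy_1\,\overline f .\tag{2.3}
$$
We identify functions of $\epsilon$ with their Mellin transforms. Thus $\epsilon^i\ell^j$ stands for $j!\,r_i^{j+1}$, where $r_i=1/(\nu+i)$. A factor $\epsilon$ multiplying a transform shifts its argument by one.

**Matrix element.** For a real unit polarisation vector $e$, the emission amplitude is proportional to
$$
\bar u(p_1)\left[2(e\cdot I)\gamma^\mu+\frac{\not e\not k\gamma^\mu}{y_2}+\frac{\gamma^\mu\not e\not k}{y_1}\right]v(p_2),\qquad I=\frac{p_1}{y_2}-\frac{p_2}{y_1}.
$$
Its square, contracted with $-g_{\mu\nu}$, is $8H(e)$, with
$$
\begin{aligned}
H(e)&=H_0+2(e\cdot I)^2-\frac{2\epsilon}Y\big((e\cdot p_1)^2+(e\cdot p_2)^2\big),\\
H_0&=\frac{y_1^2+y_2^2+2\epsilon s_{12}}{2Y}-\frac\epsilon2\Big(\frac1{y_1^2}+\frac1{y_2^2}\Big).
\end{aligned}\tag{2.4}
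$$
The sum over the three polarisations is
$$
M=\frac{y_1^2+y_2^2+2Es_{12}}{Y}-\epsilon\Big(\frac1{y_1^2}+\frac1{y_2^2}\Big).
$$
The four-parton weight is $W=\frac32\big(M-H(\hat e)\big)$ with $\hat e=(p_3-p_4)/\sqrt\epsilon$, so that $\overline W=M$. Explicitly,
$$
\tfrac23W=-\frac A{y_2^2}-\frac{A'}{y_1^2}+\frac{\kappa_0+x_3\kappa_1}Y+\frac{y_1-2-2w'}{y_2}+\frac{y_2-2-2w}{y_1},\tag{2.5}
$$
where
$$
\begin{aligned}
A&=\epsilon+2vw/\epsilon,& \kappa_0&=2(1+\epsilon+\epsilon^2)-4(1-\epsilon)vw/\epsilon,\\
A'&=\epsilon+2v'w'/\epsilon,& \kappa_1&=2(1-\epsilon)(2v+\epsilon)/\epsilon+2x_3 .
\end{aligned}
$$
The weight is symmetric under $1\leftrightarrow2$ and under $3\leftrightarrow4$. Hence $G=[WC]$ splits into a primary, a secondary and a mixed term [14]:
$$
G_p=3\Big[M-\frac{Ms_{12}^2}{x_1x_2}\Big],\qquad G_s=-3\Big[\frac{W\epsilon^2}{x_3x_4}\Big],\qquad G_m=-12\Big[\frac{Wv^2}{x_1x_3}\Big].\tag{2.6}
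$$

**Basic integrals.** We need two parametrisations of the phase space. In both, $0<y<x<1$ and the other variables range over $(0,1)$.

- **(I)** Set $y_2=y$, $\epsilon=ym$ and $x_1=(1-m)x$. Then $h=y(1-m)$, $s_{12}=(1-m)(x-y)$, and the measure is $y(1-m)\,dy\,dx\,dm$.
- **(II)** Follow the decays $q\to1+(234)$, $(234)\to3+(24)$ and $(24)\to2+4$. Then $y_1=y$, $x_3=\xi x$, $v=\xi(x-y)$, $w'=\xi y$ and $\epsilon=\xi yt$. The measure is $y\xi\,dy\,dx\,d\xi\,dt$, times an azimuthal average that replaces $y_2$ by $\xi tx+t(1-y)+(1-2t)(x-y)$.

With $B$ the Euler beta function, define
$$
P_j(\mu)=\int_0^1dy\,y^{\mu-1}\int_y^1\frac{dx}x(x-y)^j=\frac{B(\mu,j+1)}{\mu+j}.
$$
Let $\bar P_j$ be the same integral with an extra factor $1/(1-y)$. It satisfies $\bar P_0(\mu)=\psi'(\mu)$ and $\bar P_j(\mu)=B(\mu,j)/j-\bar P_{j-1}(\mu+1)$. Direct integration gives
$$
\begin{aligned}
[h^jy_2^ix_1^n]&=\frac{B(\nu,j+n+2)}{(\nu+i+j+1)(\nu+i+j+n+2)},&
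[h^jy_1^i]&=\frac{B(\nu+i+1,j+2)}{\nu(\nu+j+1)},\\
[s_{12}^2y_2^i/x_1]&=B(\nu,3)P_2(\nu+i+1),&
[v^jy_1^i/x_3]&=\frac{P_j(\nu+i+1)}{\nu(\nu+j)} .
\end{aligned}\tag{2.7}
$$
In the second line, an extra factor $1/x_2$ on the left or $1/x_1$ on the right turns $P$ into $\bar P$.

Two further integrals follow from (2.3) on setting $b=ra$. With $\eta_j(\nu)=\sum_{n\ge0}(-1)^n(n+\nu)^{-j}$, they are
$$
R=\Big[\frac1Y\Big]=\frac{\eta_2(\nu)-\eta_2(\nu+1)}\nu,\qquad X=\Big[\frac1{Yx_3}\Big]=\frac{4\eta_3(\nu)}{2\nu-1}.\tag{2.8}
$$
At fixed $\epsilon$ they equal $\int 2L\,d\sigma/\sigma$ and $\int2L^2d\sigma/(\sigma\Delta)$, taken over $2\sqrt\epsilon<\sigma<E$.

## 3. NNLO and higher-order contributions

Below, "rat." denotes a rational function of $\nu$. The partial fractions of all these functions are listed in Table 1.

**Primary term.** Integrating over $\sigma$ with $dL/d\sigma=2/\Delta$ gives
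$$
\begin{aligned}
[M]&=2E^2R-(3+4\epsilon+3\epsilon^2)\ell+5(1-\epsilon^2),\\
[s_{12}^2/Y]&=E^2R-(3+8\epsilon+3\epsilon^2)\ell+7(1-\epsilon^2).
\end{aligned}
$$
Using $x_i+y_i=1$ and the symmetry $1\leftrightarrow2$, we have
$$
\frac12\Big[\frac{Ms_{12}^2}{x_1x_2}\Big]=E^2\Big[\frac{s_{12}^2}Y\Big]-\Big[\frac{s_{12}^2}{y_2}\Big]
+\Big[\frac{s_{12}^2}{x_1}\Big(\frac{1+\epsilon+2\epsilon^2}{y_2}-\frac\epsilon{y_2^2}-\frac{\epsilon(1-\epsilon)}{x_2}-1\Big)\Big].
$$
Here $[s_{12}^2/y_2]=B(\nu,3)B(\nu,4)\,r_3$ by (I), and the last bracket is covered by (2.7). Therefore
$$
G_p=6(r_1-3r_2+3r_3-r_4)\,\psi'(\nu+3)-6\epsilon(2+\epsilon)E^2R+\text{rat.}\tag{3.1}
$$

**Secondary term.** Let $\theta$ be the angle between $p_3$ and $q$ in the rest frame of $k$. Then $x_3x_4=\epsilon+\frac14\Delta^2\sin^2\theta$. The azimuthal average of $W$ is $\frac32(M-H_L)+\frac34\sin^2\theta\,(3H_L-M)$, where the longitudinal polarisation contributes
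$$
H_L=H_0+\frac{c^2\epsilon(2-\sigma)^2}{2Y^2}-\frac{\Delta^2+c^2(\sigma-2\epsilon)^2}{4Y},\qquad c=\frac{y_1-y_2}\Delta .
$$
Put $U=2L/(\sigma\Delta)$ and $V=(1-\epsilon U)/\Delta^2$. Averaging over $\cos\theta$ and over $c\in(-1,1)$ replaces
$$
\frac1{x_3x_4}\to U,\quad \frac{\sin^2\theta}{x_3x_4}\to4V,\quad M\to(\sigma^2+2Es_{12})U-4,\quad H_L\to4Es_{12}V .
$$
Consequently,
$$
G_s=-9\epsilon^2\int_{2\sqrt\epsilon}^Ed\sigma\,\Delta\Big\{\tfrac12(\sigma^2U-4)(U-2V)+Es_{12}(U^2-4UV+12V^2)\Big\}.
$$
Let $f=\sigma L/\Delta-2$, and let $R_\sigma,X_\sigma$ be the fixed-$\epsilon$ integrals for $R,X$ with upper limit $\sigma$. The integrand is the $\sigma$-derivative of
$$
\frac{L^3}3-\frac{\sigma L^2}\Delta+2L-R_\sigma+E\Big(\frac{f^2}\Delta-\frac32X_\sigma\Big)
+E^2\Big(\frac{\sigma(L^2-f^2)}{4\epsilon\Delta}+\frac{L^2}{\sigma\Delta}+\frac{\Delta L^2}{\epsilon\sigma}-\frac{L+2R_\sigma}\epsilon\Big),
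$$
which vanishes at the lower limit. At the upper limit, $L=\ell$ and $\Delta=1-\epsilon$, so
$$
G_s=9\epsilon(2+5\epsilon+2\epsilon^2)R+\tfrac{27}2\epsilon^2EX-3\epsilon^2\ell^3-18\epsilon^2\ell-9\epsilon(1-\epsilon^2)(\ell^2-1).\tag{3.2}
$$

**Mixed term.** We insert (2.5) and use $1/(x_1Y)=1/Y+1/(x_1y_2)$. This gives $G_m=-18(m_1+m_2+m_3+m_4)$, with
$$
\begin{aligned}
m_1&=\Big[\frac{v^2}{x_1x_3}\Big(\frac{y_2-2-2w}{y_1}-\frac{A'}{y_1^2}\Big)\Big]-\Big[\frac{v^2}{y_2x_3}\Big],&
m_2&=\Big[\frac{v^2\kappa_0}{Yx_3}\Big]+\Big[\frac{v^2\kappa_1}Y\Big],\\
m_3&=\Big[\frac{v^2}{x_1x_3}\Big(\frac{\kappa_0-1+2v}{y_2}-\frac A{y_2^2}\Big)\Big],&
m_4&=\Big[\frac{v^2(\kappa_1-2)}{x_1y_2}\Big].
\end{aligned}
$$

The integral $m_1$ factorises in parametrisation (II), after exchanging $1\leftrightarrow2$ in its last term:
$$
\begin{aligned}
m_1={}&r_1r_2P_2(\nu)-\big(2r_0r_2+(2r_{-1}-2r_0+r_1)r_3\big)\bar P_2(\nu)-r_1r_3\bar P_2(\nu+1)\\
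&+\big((r_0-2r_1)r_2+(r_1-2r_0)r_3\big)\bar P_3(\nu)-2r_0r_1r_2^4\\
={}&\tfrac16(-3r_{-1}-r_0+3r_1-3r_2+4r_3)\,\psi'(\nu+3)+\text{rat.}
\end{aligned}\tag{3.3}
$$

For the terms without $1/x_3$, the decay averages are $\overline{v^j}=h^j/(j+1)$ and $\overline{v^2x_3}=\sigma h^2/4-\epsilon x_1h/6$. They give
$$
\overline{v^2\kappa_1}=(1-\epsilon)\Big(\frac{h^3}\epsilon+\frac{2h^2}3\Big)+\frac{\sigma h^2}2-\frac{\epsilon x_1h}3 .\tag{3.4}
$$
With $\sigma=1-x_1+y_2$, eq. (2.7) then shows that $m_4$ is purely rational.

A direct tensor reduction of the remaining integrals produces inverse powers of $\Delta$ up to the ninth [14]. We avoid them through a one-parameter representation of the decay average. For timelike $\tilde q$, one has $\overline{(2p_3\cdot\tilde q)^{-2}}=1/(\epsilon\tilde q^2)$. Differentiate this $j$ times along $p_1$ and set $\tilde q=q+\lambda k/\epsilon$. Integrating over $\lambda$ with weight $\lambda^j$, and substituting $\lambda\to\epsilon/\lambda$, yields
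$$
\overline{v^j/x_3}=\int_0^\infty\frac{d\lambda}D\,v_\lambda^j,\qquad v_\lambda=\frac{\epsilon(h+\lambda x_1)}D,\qquad D=\lambda^2+\sigma\lambda+\epsilon .\tag{3.5}
$$
In particular, $\overline{1/x_3}=L/\Delta$. Two integration-by-parts relations, in the spirit of Ref. [16], now remove all powers of $v$.

**Reduction of $m_2$.** Eq. (3.5) implies $(D\,dv_\lambda/d\lambda)^2=\mathcal B(v_\lambda)$, with
$$
\mathcal B(v)=(\sigma v-\epsilon x_1)^2+4\epsilon v(h-v).
$$
Integrating the $\lambda$-derivative of $v_\lambda^jD\,dv_\lambda/d\lambda$ gives, for $j\ge1$,
$$
\overline{\big(jv^{j-1}\mathcal B+\tfrac12v^j\,\partial_v\mathcal B\big)/x_3}=(\sigma h-\epsilon x_1)h^j .\tag{3.6}
$$
We divide by $Y$, apply (2.3) and use
$$
\frac{\mathcal B}Y=\frac{\epsilon^2-4\epsilon vw}Y+\frac{y_1w^2}{y_2}-\frac{2\epsilon w}{y_2}+\frac{y_2v^2}{y_1}+\frac{2\epsilon v}{y_1}+2vw .
$$
The last five terms factorise in parametrisation (II). With $N=\nu+j+1$, and in units of $B(\nu,j+1)$, they contribute respectively
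$$
\frac{\nu(N^2+1)}{N^4(N+1)}+\frac1{N(N+1)^2},\qquad -\frac{(2N+1)\nu}{N^4},\qquad \frac{(j+1)^2\big((\nu+1)N^2+\nu+N\big)}{\nu(\nu+1)N^3(N+1)^2},
$$
$$
\frac{(2j+1)\nu}{(\nu+1)N^3},\qquad \frac{2(j+1)^2+(2j+1)\nu}{N^2(N+1)^2}.
$$
Define $X_j=[v^j/(Yx_3)]$ and $R_j=[h^j/Y]$. The right-hand side of (3.6) becomes $[h^j]+[h^{j+1}/y_1]-\epsilon R_j$. Collecting terms and shifting $\nu\to\nu-1$, we find
$$
\begin{aligned}
4(j+1)X_{j+1}&=j\epsilon X_{j-1}-2(2j+1)\epsilon X_j+R_j+(3r_0-4r_j)P_j(\nu),\\
R_j&=r_0P_j(\nu)-\epsilon R_{j-1}.
\end{aligned}\tag{3.7}
$$
The starting values are $X_0=X$, $R_0=R$ and $2X_1=R-\epsilon X$. The last follows from $v+v'=x_3-\epsilon$.

The first bracket in $m_2$ equals $2(1+\epsilon+\epsilon^2)X_2-4(1-\epsilon)(X_3+X_4/\epsilon)$. Adding the second bracket by means of (3.4) gives
$$
\begin{aligned}
m_2={}&\frac{\epsilon E^2(5+19\epsilon)}{32}X-\frac23\epsilon E^2R+\frac{\epsilon(5+6\epsilon+13\epsilon^2)}{16}\ell^2\\
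&+\frac{8+33\epsilon+36\epsilon^2+39\epsilon^3}{12}\ell+\frac{1-\epsilon}{18}\Big(\frac2\epsilon-47-41\epsilon-88\epsilon^2\Big).
\end{aligned}\tag{3.8}
$$

**Reduction of $m_3$.** In parametrisation (I), $D$ is linear in $m$ and $v_\lambda=ym(1-m)\,\partial_m\ln D$. Hence $\Phi_j=\overline{v^j/x_3}$ obeys
$$
(j+1)\Phi_{j+1}=y\big(j(1-2m)-m(1-m)\partial_m\big)\Phi_j .
$$
Let $z^i_j(n)$ denote $[v^j/(y_2^ix_1x_3)]$ evaluated at $\nu=n-j$. The factor $1/x_1$ cancels $1-m$ in the measure. Integration by parts in $m$ has no boundary terms and gives
$$
j\,z_j^i(n)=(n-1)z_{j-1}^{i-1}(n-1)-(n+j-1)z_{j-1}^i(n).\tag{3.9}
$$
The integral we need is
$$
m_3=z_2^1(\nu+2)+\big(2z_2^1-2z_3^1-4z_4^1-z_2^2-2z_3^2-2z_4^2\big)(\nu+3)+\big(2z_2^1+4z_3^1+4z_4^1\big)(\nu+4).
$$
The $z_j^0$ are known from (2.7), so only $J=z_0^1$ and $z_0^2$ remain.

Put $\bar L=\ln\frac{a(1-a)}{b(1-b)}$ and $\Lambda=\bar L/(1-\sigma)$. The $y_1$ integration in (2.3) gives
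$$
J(\nu)=\int_{b<a}da\,db\,\epsilon^{\nu-1}L\Lambda,\qquad z_0^2(\nu)=\int_{b<a}da\,db\,\epsilon^{\nu-1}L\,\frac{\Delta/\epsilon-\Lambda}{1-\sigma}.\tag{3.10}
$$
Consider the vector fields $a(1-a)\partial_a\pm b(1-b)\partial_b$. Multiply the first by $\epsilon^{\nu-1}L\Lambda$ and the second by $\epsilon^{\nu-1}\Delta L\Lambda$. The integrals of their divergences vanish, so that
$$
\begin{aligned}
2z_0^2(\nu+1)-\nu J(\nu)&=\int_{b<a} da\,db\,\epsilon^{\nu-1}\big(\nu L\bar L-\Delta\Lambda\big)=-\frac{\psi'(\nu+1)}\nu,\\
\nu J(\nu)-2(2\nu+1)J(\nu+1)&=\int_{b<a} da\,db\,\epsilon^{\nu-1}\big((\nu+(\nu+1)\sigma)L\bar L+(2-\sigma)\Delta\Lambda+2\Delta L\big)\\
&=\frac4{\nu^3}-\frac{3\psi'(\nu+1)}\nu .
\end{aligned}\tag{3.11}
$$
Here the $\Delta\Lambda$ integral is $[1/(x_1y_2)]=1/\nu^3$. All other terms factorise in $a$ and $b$ when extended to the unit square.

Eq. (3.9) and the first relation in (3.11) now give
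$$
m_3=-\frac1{18}\sum_{i=2}^4C_iJ(\nu+i)+\Big(\frac{\nu^3+6\nu^2+5\nu-74}{24}+\frac{3r_{-1}-7r_0-13r_1-7r_2-12r_3}6\Big)\psi'(\nu+3)+\text{rat.},\tag{3.12}
$$
where
$$
\begin{aligned}
C_2&=\tfrac34(\nu+2)(\nu+3)(\nu^3+3\nu^2-4\nu-36),\\
C_3&=3(\nu+2)(\nu+3)(\nu+4)(\nu+7),\\
C_4&=-3(\nu+4)(\nu+5)(\nu^2+9\nu+24).
\end{aligned}
$$

**Expansion of $J$.** By the symmetry $a\leftrightarrow b$, we have $J(\nu)=(\partial_\alpha-\partial_\beta)K(\alpha,\beta)$ at $\alpha=\beta=\nu$, where
$$
\begin{aligned}
K&=\int_0^1\!\!\int_0^1da\,db\,a^{\alpha-1}b^{\beta-1}\frac{\ln\frac{1-a}b}{1-a-b}\\
&=\frac{\pi^2B(\alpha,\beta)}{\sin^2\pi\beta}+\sum_{n\ge1}\frac\partial{\partial n}\frac{B(\alpha,n)}{n-\beta}.
\end{aligned}\tag{3.13}
$$
The second form holds for $0<\beta<1$. It follows by integrating $b$ over $(0,\infty)$ and subtracting the range $b>1$, expanded in $1/b$.

The first term of (3.13) contributes
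$$
4-4\zeta_2\nu^2+8\zeta_3\nu^3-33\zeta_4\nu^4+(24\zeta_5-8\zeta_2\zeta_3)\nu^5+\dots
$$
to $\nu^4J$. If the sum is written as $\sum K_{jl}\alpha^{j-1}\beta^l$, it contributes $\sum(j-l-1)K_{jl}\nu^{j+l+2}$. Expanding the beta function, with $\zeta(i,j)=\sum_{n>m\ge1}n^{-i}m^{-j}$, gives
$$
\begin{gathered}
K_{0l}=-(l+1)\zeta_{l+2},\qquad K_{20}=\zeta(2,2),\qquad K_{30}=-\zeta(2,3),\\
K_{1l}=(l+1)\zeta(l+2,1)-\zeta(2,l+1)-\zeta_{l+3}.
\end{gathered}
$$
The coefficient $K_{21}$ drops out. We use the standard values $\zeta(3,1)=\frac14\zeta_4$, $\zeta(2,2)=\frac34\zeta_4$, $\zeta(4,1)=2\zeta_5-\zeta_2\zeta_3$ and $\zeta(2,3)=\frac92\zeta_5-2\zeta_2\zeta_3$, and obtain
$$
\nu^4J(\nu)=4-3\zeta_2\nu^2+12\zeta_3\nu^3-22\zeta_4\nu^4+(30\zeta_5-2\zeta_2\zeta_3)\nu^5+\mathcal O(\nu^6).\tag{3.14}
$$

**All-order result.** The sum of all contributions is
$$
\boxed{\begin{aligned}
G(\nu)={}&C_2J(\nu+2)+C_3J(\nu+3)+C_4J(\nu+4)\\
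&+\Big(24r_0+36r_1+12r_2+42r_3-6r_4-\tfrac34(\nu^3+6\nu^2+5\nu-74)\Big)\psi'(\nu+3)\\
&+18R(\nu+1)+39R(\nu+2)+6R(\nu+3)-6R(\nu+4)\\
&-\tfrac9{16}\big(5X(\nu+1)+5X(\nu+2)+19X(\nu+3)+19X(\nu+4)\big)\\
&-\tfrac32-3r_0+27r_1-9r_1^2-\tfrac{117}4r_1^3+3r_2+12r_2^2+\tfrac92r_2^3\\
&-42r_3-\tfrac{147}2r_3^2-\tfrac{309}4r_3^3+6r_4-6r_4^3 .
\end{aligned}}\tag{3.15}
$$
Together with (2.2), (2.8) and (3.13), this determines every $c_n$.

| | $G_p$ | $m_1$ | $m_2$ | $m_3$ | $m_4$ | $G_s$ | $G$ |
|---|---|---|---|---|---|---|---|
| $1$ | | | | 1/12 | | | −3/2 |
| $r_{-1}$ | | 5/72 | 1/9 | −7/24 | 1/9 | | 0 |
| $r_0$ | −133/6 | 71/108 | −49/18 | 127/72 | −55/72 | | −3 |
| $r_0^2$ | 8 | −2/9 | 2/3 | | | | 0 |
| $r_1$ | −57/2 | −7/24 | 1/3 | −133/24 | 35/12 | 9 | 27 |
| $r_1^2$ | 45 | 1/4 | 11/4 | | | | −9 |
| $r_1^3$ | | | 5/8 | | | −18 | −117/4 |
| $r_2$ | 27/2 | −49/36 | −47/18 | 57/8 | −185/72 | | 3 |
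| $r_2^2$ | 57 | −1/3 | 3 | 3/4 | −23/12 | −18 | 12 |
| $r_2^3$ | −18 | −3/2 | 3/4 | | −1/2 | | 9/2 |
| $r_2^4$ | | −1 | | | | −18 | 0 |
| $r_3$ | 187/6 | 25/27 | 44/9 | −23/9 | 11/36 | −9 | −42 |
| $r_3^2$ | 6 | | 13/4 | 2/3 | 1/2 | | −147/2 |
| $r_3^3$ | −24 | | 13/8 | 2 | 1/3 | 18 | −309/4 |
| $r_4$ | 6 | | | | | | 6 |
| $r_4^3$ | −6 | | | | | | −6 |

*Table 1: Rational parts of the individual contributions and of $G=G_p+G_s-18(m_1+m_2+m_3+m_4)$.*

## 4. Numerical results and comparison to earlier calculations

We expand $G=c_0/\nu+g_0+g_1\nu+g_2\nu^2+\dots$. The functions $J(\nu+i)$ follow from (3.14) and the second relation in (3.11). The remaining functions reduce to $\psi'(1+\nu)$ and $\eta_j(1+\nu)$, whose Taylor coefficients are zeta values. The result is
$$
\begin{aligned}
g_0&=\tfrac{40877}{280}-23\zeta_2-\tfrac{4092}{35}\zeta_3,\\
g_1&=-\tfrac{37088251}{117600}+\tfrac{67}6\zeta_2+\tfrac{301381}{2450}\zeta_3+\tfrac{8094}{35}\zeta_4,\\
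g_2&=\tfrac{27334208843}{49392000}-\tfrac{19729}{1260}\zeta_2-\tfrac{169729283}{1029000}\zeta_3-\tfrac{1261109}{4900}\zeta_4+\tfrac{717}{35}\zeta_2\zeta_3-\tfrac{3363}{10}\zeta_5 .
\end{aligned}
$$
Table 2 lists the separate contributions. Our decimal values are evaluations of the closed forms and involve no numerical integration.

| Terms in (3.15) | $c_0$ | $g_0$ | $g_1$ | $g_2$ |
|---|---|---|---|---|
| $J$ | 0 | −43.717272 | 39.354975 | −27.740345 |
| $\psi'$ | 9.478418 | 39.744016 | −34.103603 | 26.856514 |
| $R$ | 0 | 13.703063 | −44.414055 | 93.310960 |
| $X$ | 0 | −10.802601 | 53.494232 | −171.655134 |
| rational | −3 | −31.309028 | 86.823785 | −178.157841 |
| total | 6.478418 | −32.381822 | 101.155334 | −257.385847 |

*Table 2: Contributions to the Laurent expansion of $G$ at $\nu=0$.*

Inserting the expansion in (2.2), we obtain
$$
\begin{aligned}
c_0&=4\pi^2-33,\\
c_1&=-\tfrac{56277}{280}+63\zeta_2+\tfrac{4092}{35}\zeta_3=43.17918,\\
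c_2&=-\tfrac{71092151}{58800}+\tfrac{695}3\zeta_2+\tfrac{778781}{1225}\zeta_3+\tfrac{11988}{35}\zeta_4=306.93254,\\
c_3&=-\tfrac{193705548629}{24696000}+\tfrac{2160053}{1260}\zeta_2+\tfrac{547785983}{171500}\zeta_3+\tfrac{7133877}{2450}\zeta_4-\tfrac{4122}5\zeta_2\zeta_3+\tfrac{10089}5\zeta_5=2429.5481 .
\end{aligned}\tag{4.1}
$$

The first two coefficients serve as checks. The value of $c_0$ is that of Ref. [5]. At NLO we find
$$
C_F\beta_Fc_1=C_FT_RN_F\Big(\frac{18759}{140}-7\pi^2-\frac{2728}{35}\zeta_3\Big),
$$
in exact agreement with Ref. [4]. That result was derived by a different method, and every term of (3.15) enters the comparison.

The coefficients $c_2$ and $c_3$ are new. For $C_F=4/3$, $T_R=1/2$ and $N_F=5$, the coefficients of $(\alpha_s/2\pi)^3$ and $(\alpha_s/2\pi)^4$ contain
$$
\mathcal C_{C,1}\big|_{N_F^2}=\tfrac{100}{27}\,c_2=1136.787,\qquad 
\mathcal D_{C,1}\big|_{N_F^3}=-\tfrac{500}{81}\,c_3=-14997.21 .\tag{4.2}
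$$
For the first of these, Ref. [2] quotes $1123.5\pm0.5$. The exact value is higher by $13.3$, or $1.2\%$. This is within the $6\%$ systematic error assigned there to the first moment, but more than twenty-five times the statistical error. The shift is far too small to explain the spread of the complete NNLO coefficients in Refs. [2–4].

The poles of (3.15) give the behaviour at small gluon mass. Those at $\nu=0,-\frac12,-1,-\frac32$ yield
$$
F(\epsilon)=4\pi^2-33-\frac{45\pi^3}{32}\sqrt\epsilon+\Big(\frac{27}2\ell+3\pi^2+36\Big)\epsilon-\frac{45\pi^3}{32}\epsilon^{3/2}+\mathcal O(\epsilon^2\ell^2).\tag{4.3}
$$
The first two orders agree with Ref. [14], separately for $G_p$ and $G_m$. The others are new.

Eq. (4.3) suggests an origin for the difference from Ref. [2]. Omitting the range $\epsilon<\delta$ from the integral in (2.2) lowers $c_2$ by $\frac{45}8\pi^3\sqrt\delta\,\big(\ln\frac1\delta+\frac{11}3\big)$ at small $\delta$. For $\delta=10^{-6}$, the cut-off used in Ref. [2], the $N_F^2$ coefficient drops by $11.3$. This has the observed sign and nearly the observed size. It is only an estimate, since the actual cut acts on all invariants.

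By (3.11), $J$ has poles only at non-positive integers. The half-integer poles of $G$ therefore come from $X$ alone, and there are exactly four. They correspond to the terms
$$
-\frac{9\pi^3}{32}\sqrt\epsilon\,(1+\epsilon)(5+19\epsilon^2)
$$
in $F$. At leading $N_F$, renormalons with odd powers of $1/Q$ thus end at $1/Q^7$. The term $\epsilon\ell$ in (4.3) shows that a $1/Q^2$ renormalon is present as well. The three nearest poles of (2.2) give
$$
\frac{c_n}{n!}=\frac{45\pi^2}{16}e^{5/6}\,2^n-\frac{27}2e^{5/3}-\frac{15\pi^2}{16}e^{5/2}\Big(\frac23\Big)^n+\mathcal O(n\,2^{-n}),\tag{4.4}
$$
which already reproduces $c_3$ to $0.3\%$.

## 5. Conclusions and Outlook

We have derived the leading-$N_F$ contribution to the first moment of the $C$-parameter to all orders in $\alpha_s$, with the decay of the virtual gluon fully resolved. The key step is the representation (3.5), which reduces the four-parton integrals to polygamma functions and one further function with a known expansion.

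At NNLO, the result replaces a Monte Carlo value by an exact one and provides a benchmark for the cut-off errors of numerical programs. At order $\alpha_s^4$, it gives what is, to our knowledge, the first computed colour factor of this moment. It also fixes the $1/Q^2$ and higher renormalons in the same limit.

The improvement concerns one colour structure of one moment. It does not determine the complete NNLO or $\alpha_s^4$ coefficient. Higher moments of $C$ are again rational functions of the invariants, so similar reductions may apply to them, although they involve additional denominators that we have not treated.

## References

[1] G. Parisi, Phys. Lett. B 74 (1978) 65; J.F. Donoghue, F.E. Low and S.-Y. Pi, Phys. Rev. D 20 (1979) 2759.

[2] A. Gehrmann-De Ridder, T. Gehrmann, E.W.N. Glover and G. Heinrich, JHEP 05 (2009) 106, arXiv:0903.4658.

[3] S. Weinzierl, arXiv:0909.5056.

[4] A. Kardos, G. Somogyi and A. Verbytskyi, arXiv:2009.00281.

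[5] R.K. Ellis, D.A. Ross and A.E. Terrano, Nucl. Phys. B 178 (1981) 421.

[6] L.J. Dixon, M.-X. Luo, V. Shtabovenko, T.-Z. Yang and H.X. Zhu, arXiv:1801.03219.

[7] U.G. Aglietti, G. Ferrera, W.-L. Ju and J. Miao, arXiv:2612.11520; *The $C$-parameter in $e^+e^-$ at N$^4$LL$+O(\alpha_s^3)$*, arXiv:2612.15376.

[8] X. Chen et al., arXiv:2602.18185.

[9] M. Beneke and V.M. Braun, Phys. Lett. B 348 (1995) 513; P. Ball, M. Beneke and V.M. Braun, Nucl. Phys. B 452 (1995) 563; Yu.L. Dokshitzer, G. Marchesini and B.R. Webber, Nucl. Phys. B 469 (1996) 93.

[10] P. Nason and M.H. Seymour, Nucl. Phys. B 454 (1995) 291.

[11] M. Beneke, V.M. Braun and L. Magnea, Nucl. Phys. B 497 (1997) 297.

[12] E. Gardi and L. Magnea, JHEP 08 (2003) 030.

[13] S.T. Schindler, I.W. Stewart and Z. Sun, JHEP 10 (2023) 187.

[14] M. Dasgupta, L. Magnea and G.E. Smye, hep-ph/9911316.

[15] G.E. Smye, hep-ph/0101323.

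[16] K.G. Chetyrkin and F.V. Tkachov, Nucl. Phys. B 192 (1981) 159.
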